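# A short proof of the Hutter–Muchnik prediction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutter and Muchnik proved that a single enumerable semimeasure has asymptotically correct predictions on every Martin-Löf random sequence of every computable measure. We give a self-contained one-page proof. We also give a short proof of their companion non-convergence theorem. A separate argument shows that the squared Hellinger errors of our predictor are summable, and answers their question about convergence in ratio.

## 1. Introduction

### Definitions

Let $X$ be a finite alphabet. A *semimeasure* is a function $\rho:X^*\to[0,1]$ with $\rho(x)\ge\sum_{a\in X}\rho(xa)$. It is a *measure* if equality always holds and its value on the empty string is $1$. When $\rho(x)>0$, write $\rho(a|x)=\rho(xa)/\rho(x)$.

*Enumerable* means lower semicomputable. An enumerable measure is computable, because $1-\rho(x)$ is the sum of its values on the other strings of length $|x|$.

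The only outside result we need is Levin's enumeration [ZL]: there is a uniformly enumerable list $\rho_1,\rho_2,\dots$ of all enumerable semimeasures, and a program enumerating a semimeasure can be effectively converted into an index for it. Put
$$M=\sum_{i\ge1}2^{-i}\rho_i .$$
This enumerable semimeasure is *universal*: every enumerable semimeasure is $O(M)$.

The phrase "along $\omega$" means that $x$ ranges over the prefixes of the infinite sequence $\omega$. As in [HM], we use Levin's characterization [L] as the definition of Martin-Löf randomness. For a computable measure $\mu$, the sequence $\omega$ is *$\mu$-random* if, for some constant $C$,
$$M(x)\le C\mu(x)\quad\text{along }\omega. \tag{1}$$
In that case $\mu$ is positive along $\omega$, and every enumerable semimeasure is $O(\mu)$ along $\omega$.

### The theorem

**Theorem 1** ([HM, Theorem 11]). *There is an enumerable semimeasure $W$ such that, for every computable measure $\mu$, every $\mu$-random $\omega$ and every $a\in X$,*
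$$W(a|x)-\mu(a|x)\to0\quad\text{along }\omega .$$

### Previous work

Solomonoff [S] proved that the predictions of $M$ converge to those of $\mu$ with $\mu$-probability one. Vovk [V] proved that the predictions of two *computable* measures merge on every sequence that is random for both.

Hutter and Muchnik showed that some universal semimeasure fails to converge on some random sequence [HM, Theorem 6]. Lattimore and Hutter [LH] showed that every universal mixture fails. Thus one cannot take $W=M$.

The proof in [HM] is the only proof of Theorem 1 that I know of. It uses five lemmas and two propositions, and passes through an incomputable mixture $D$ of all computable measures:

- It bounds expected Hellinger sums and converts these into individual bounds involving Kolmogorov complexity (Lemmas 4 and 13).
- It chains infinitely many such bounds to compare $D$ with $\mu$ (Lemma 12, Proposition 14).
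- It enumerates "quasimeasures" and compares their mixture with $D$ (Lemmas 16 and 17, Proposition 18).

Milovanov [Mi] proved convergence, with summable squared errors, for a minimum-description-length predictor. He penalizes complexity so heavily that only finitely many hypotheses compete, and then applies Vovk's theorem. This is close in spirit to our argument, but it does not produce an enumerable semimeasure.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It keeps three ideas used in [HM]:

- Components that are not measures should vanish on long strings.
- Rapidly decreasing weights make the tail of a mixture small along a random sequence.
- Vovk's geometric-mean measure detects disagreement between predictors.

In [HM] the tail estimate serves only to discard the non-measures, which leaves the infinite mixture $D$ to be analysed. We use it to discard *all but finitely many components*. What remains is a single computable measure, for which convergence without any rate suffices. This removes $D$, the expectation bounds, the chaining and continuity lemmas, and all use of Kolmogorov complexity. A one-line cutoff replaces the quasimeasures.

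Two supplements follow, neither of which is needed for Theorem 1. Section 3 proves the known negative theorem in compact form. Section 4 proves a new quantitative strengthening of Theorem 1.

## 2. Proof of Theorem 1

We begin with a special case of Vovk's theorem.

**Lemma.** *Let $\mu$ and $P$ be computable measures with $P\ge w\mu$ for some $w>0$. Then $P(a|x)-\mu(a|x)\to0$ along every $\mu$-random $\omega$, for every $a\in X$.*

*Proof.* When $\mu(x)>0$, put
$$N(x)=\sum_a\sqrt{P(a|x)\,\mu(a|x)}=1-\frac12\sum_a\Big(\sqrt{P(a|x)}-\sqrt{\mu(a|x)}\Big)^2\in(0,1].$$
Let $R$ be the measure with $R(a|x)=\sqrt{P(a|x)\mu(a|x)}/N(x)$, and with $R(x)=0$ whenever $\mu(x)=0$. It is enumerable: wait until $\mu(x)>0$ is confirmed, then compute $R(x)$. Multiplying conditional probabilities gives
$$\prod_{t=0}^{n-1}N(\omega_{1:t})=\frac{\sqrt{P(\omega_{1:n})\,\mu(\omega_{1:n})}}{R(\omega_{1:n})}\ge\sqrt w\,\frac{\mu(\omega_{1:n})}{R(\omega_{1:n})}.$$
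Since $\omega$ is random, the right side is bounded away from $0$. Hence $N(x)\to1$ along $\omega$, which proves the claim. ∎

**The predictor.** Define
$$\nu_i(x)=\begin{cases}\rho_i(x)&\text{if }\sum_{|y|=|x|}\rho_i(y)>1-2^{-|x|},\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad W=\sum_{i\ge1}4^{-i}\nu_i. \tag{2}$$
The condition in (2) is computably enumerable. As $|x|$ grows, its left side does not increase, while its right side increases to $1$. So it holds on an initial segment of lengths, and it holds for all lengths exactly when $\rho_i$ is a measure.

Consequently the $\nu_i$ are uniformly enumerable semimeasures, and $W$ is an enumerable semimeasure. If $\rho_i$ is a measure, then $\nu_i=\rho_i$. Otherwise $\nu_i$ vanishes on all sufficiently long strings.

**Convergence.** Let $\mu=\rho_j$ be a computable measure, and let $\omega$ satisfy (1). Fix $k\ge j$ and split $W$ into a head and a tail:
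$$H=\sum_{i\le k}4^{-i}\nu_i,\qquad T=\sum_{i>k}4^{-i}\nu_i .$$

On all sufficiently long strings, $H$ equals a fixed positive rational combination of finitely many computable measures, one of which is $\mu$. Normalizing this combination does not change its predictions. So the Lemma gives $H(a|x)-\mu(a|x)\to0$ along $\omega$.

For the tail, $T\le2^{-k}M$ and $W\ge4^{-j}\mu$. By (1), $T(x)/W(x)\le4^jC\,2^{-k}$ along $\omega$. Now $W(a|x)$ is a weighted average of $H(a|x)$ and a number in $[0,1]$, the latter having weight $T(x)/W(x)$. Therefore, along $\omega$,
$$\limsup\,\big|W(a|x)-\mu(a|x)\big|\le4^jC\,2^{-k}.$$
Since $k\ge j$ was arbitrary, Theorem 1 follows. ∎

*Remark.* The convergence argument also applies to the particular semimeasure built in [HM]. Its components satisfy $\nu_i\le\rho_i$ and the same dichotomy, and its weights are $i^{-6}2^{-i}$. The only changes are the bounds $T\le k^{-6}M$ and $W\ge j^{-6}2^{-j}\mu$.

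## 3. The negative theorem

Let $X=\{0,1\}$ and $\lambda(x)=2^{-|x|}$. The following statement contains [HM, Theorem 6]. The sequence $\alpha$, and the use of a semimeasure lying to its left, come from [HM]. The extension of non-convergence to all universal mixtures is due to [LH].

**Theorem 2.** *Let $U=\sum_iw_i\rho_i$ be enumerable, where $w_i>0$ and $\sum_i w_i\le1$; for example, $U=M$. There are a $\lambda$-random $\alpha$ and a $\delta>0$ such that $U(\alpha_{n+1}|\alpha_{1:n})<\frac12-\delta$ for infinitely many $n$.*

*Proof.* Build $\alpha$ by following its current prefix $x$ with $0$ if $U(x0)\le\lambda(x0)$, and with $1$ otherwise. By induction and the semimeasure inequality, $U\le\lambda$ along $\alpha$. Since $U$ is universal, $\alpha$ is random. It is therefore not eventually constant, since otherwise the point mass at $\alpha$ would be computable but not $O(\lambda)$ along $\alpha$. So $10$ occurs in $\alpha$ infinitely often.

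Let $L$ be the tree of strings $x$ with $x\le\alpha_{1:|x|}$ lexicographically. It is computably enumerable: $x\in L$ exactly when every smaller string of the same length has a prefix $z$ with $U(z)>\lambda(z)$. Thus $\tau=\lambda\cdot\mathbf 1_L$ is an enumerable semimeasure, and so is $\sigma(x)=\tau(x0)+\tau(x1)$. Say $\sigma=\rho_s$.

Suppose $x10$ is a prefix of $\alpha$. Then
$$\sigma(x)=\lambda(x),\qquad \sigma(x0)=\tfrac12\lambda(x),\qquad \sigma(x1)=\tfrac14\lambda(x).$$
Since all components of $U$ are semimeasures,
$$U(x)-U(x0)-U(x1)\ge \tfrac14w_s\lambda(x)\ge\tfrac14w_sU(x).$$
The construction chose $1$ after $x$, so $U(x0)>\frac12\lambda(x)\ge\frac12U(x)$. Hence $U(1|x)<\frac12-\frac14w_s$. ∎

## 4. Summable errors and convergence in ratio

Return to an arbitrary finite alphabet. Let $\mu=\rho_j$ be a measure and let $\omega$ satisfy (1). Hutter and Muchnik bound the sum of squared Hellinger errors of the incomputable mixture
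$$D=\sum_{i:\ \rho_i\text{ is a measure}}i^{-6}2^{-i}\rho_i$$
by $O(j^72^jC)$. They obtain no such bound for their enumerable predictor. They also ask whether the ratio of the probabilities that $D$ and $\mu$ assign to the next observed symbol tends to $1$.

For $x=\omega_{1:n}$, $b=\omega_{n+1}$ and a semimeasure $\nu$ with $\nu(x)>0$, we measure both kinds of error by
$$E_n(\nu)=\sum_a\Big(\sqrt{\nu(a|x)}-\sqrt{\mu(a|x)}\Big)^2+\bigg(\sqrt{\frac{\nu(b|x)}{\mu(b|x)}}-1\bigg)^2 .$$

**Theorem 3.** *Fix uniformly enumerable weights $u_i>0$ with $\sum_i u_i\le1$. Let $I$ be any set of indices containing $j$, and put $V=\sum_{i\in I}u_i^2\nu_i$, with $\nu_i$ as in (2). Then*
$$\sum_{n\ge0}E_n(V)\le c_jC,$$
*where $c_j$ is independent of $\omega$, $C$ and $I$. For $u_i=2^{-K(i)}$, where $K$ is prefix complexity, one can take $c_j=O(4^{K(j)})$.*

Three cases are of interest.

- With all indices and $u_i=2^{-i}$, we have $V=W$. So the errors $E_n(W)$ are summable.
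- With all indices and $u_i=2^{-K(i)}$, the predictor $V$ is enumerable and the bound is polynomial in $j$.
- With only the indices of measures and $u_i=i^{-3}2^{-i/2}$, we have $V=D$. So the answer to the ratio question is yes.

The use of priors with summable square roots goes back to Barron and Cover [BC] and Walker [Wa]. Step 4 below is a version of the ample excess lemma [MY].

*Proof.* Since $\sum_i u_i\rho_i$ is an enumerable semimeasure, there is $B=O(C)$ such that
$$u_i\rho_i(x)\le B\mu(x)\quad\text{along }\omega,\text{ for all }i. \tag{3}$$
Say that $i$ *keeps* length $m$ if the condition in (2) holds for $|x|=m$.

**Step 1: reduction to the components.** Put
$$g_i=\sqrt{\mu\nu_i},\qquad \ell_i(x)=g_i(x)-\sum_ag_i(xa).$$
If $g_i(x)=0$, then $\ell_i(x)=0$. Otherwise, expanding the squares gives
$$\sum_a\Big(\sqrt{\nu_i(a|x)}-\sqrt{\mu(a|x)}\Big)^2\le\frac{2\ell_i(x)}{g_i(x)}. \tag{4}$$
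Thus $\ell_i\ge0$, and telescoping over lengths gives $\sum_{x\in X^*}\ell_i(x)\le1$.

Let $x=\omega_{1:n}$ and $b=\omega_{n+1}$, and consider those $i\in I$ with $\nu_i(x)>0$. The vector $V(\cdot|x)$ is the average of the vectors $\nu_i(\cdot|x)$ with weights $\pi_{i,n}=u_i^2\nu_i(x)/V(x)$. Since $t\mapsto(\sqrt t-\sqrt p)^2$ is convex for each $p\ge0$,
$$E_n(V)\le\sum_i\pi_{i,n}E_n(\nu_i). \tag{5}$$
From $V\ge u_j^2\mu$ and from (4), respectively,
$$\pi_{i,n}\le\sqrt{\pi_{i,n}}\le\frac{u_i\,g_i(x)}{u_j\,\mu(x)},\qquad E_n(\nu_i)\le\frac{4\ell_i(x)}{g_i(x)\,\mu(b|x)}.$$
Multiplying these bounds gives
$$\pi_{i,n}E_n(\nu_i)\le\frac{4u_i\,\ell_i(\omega_{1:n})}{u_j\,\mu(\omega_{1:n+1})}. \tag{6}$$

**Step 2: the last kept length.** For each $i$, there is at most one $n$ such that $\nu_i(\omega_{1:n})>0$ and $i$ does not keep length $n+1$. For this $n$ we have $E_n(\nu_i)=2$, and $\pi_{i,n}\le u_iB/u_j^2$ by (3). All such terms together contribute at most $2B/u_j^2$ to the sum of (5) over $n$.

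**Step 3: an enumerable bound for the other terms.** When we discover that $i$ keeps length $m$, freeze rational lower approximations $0\le r_i(y)\le\rho_i(y)$, for $|y|=m$, whose sum exceeds $1-2^{-m}$. By Cauchy–Schwarz,
$$\sum_{|y|=m}\Big(g_i(y)-\sqrt{\mu(y)r_i(y)}\Big)\le\sum_{|y|=m}\sqrt{\mu(y)\big(\rho_i(y)-r_i(y)\big)}\le2^{-m/2}.$$
Define
$$q_i(x)=g_i(x)-\sum_a\sqrt{\mu(xa)\,r_i(xa)}$$
if $i$ keeps length $|x|+1$, and $q_i(x)=0$ otherwise. In the first case $q_i(x)\ge\ell_i(x)\ge0$, and the subtracted sum is computable. So the $q_i$ are uniformly enumerable, and
$$\sum_xq_i(x)\le1+\sum_{m\ge1}2^{-m/2}<4 .$$
Hence $q=\sum_{i\ge1}u_iq_i$ is enumerable and $\sum_xq(x)\le4$. By (6), the terms not covered by Step 2 sum to at most
$$\frac4{u_j}\sum_{n\ge0}\frac{q(\omega_{1:n})}{\mu(\omega_{1:n+1})}.$$

**Step 4: randomness.** For $\mu(y)>0$, let $\mu_y$ be $\mu$ conditioned on the sequence starting with $y$. Then
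$$Q=\frac1{4|X|}\sum_{x,a:\ \mu(xa)>0}q(x)\,\mu_{xa}$$
is an enumerable semimeasure. So $Q=\rho_s$ for an index $s$ that can be computed from $j$. For $n<m$ we have $\mu_{\omega_{1:n+1}}(\omega_{1:m})=\mu(\omega_{1:m})/\mu(\omega_{1:n+1})$. Together with (3), this gives, for every $m$,
$$\sum_{n<m}\frac{q(\omega_{1:n})}{\mu(\omega_{1:n+1})}\le4|X|\,\frac{Q(\omega_{1:m})}{\mu(\omega_{1:m})}\le\frac{4|X|B}{u_s}.$$
Adding the two contributions,
$$\sum_{n\ge0}E_n(V)\le\bigg(\frac2{u_j^2}+\frac{16|X|}{u_ju_s}\bigg)B .$$
The last assertion of the theorem follows from $K(s)\le K(j)+O(1)$. ∎
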